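\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tme}{T_{max,\eps}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\of}{\overline{f}}
\allowdisplaybreaks

\begin{document}
\title{Large-data solutions in one-dimensional thermoviscoelasticity\\
with temperature-dependent viscosity\\ and critically growing thermal stress}
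\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Kelvin--Voigt system
\[
\left\{\begin{array}{l}
u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,\\[1mm]
\Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}
\end{array}\right.
\]
is studied in a bounded interval, with continuous $\gamma$ and $f$ such that $f(0)=0$ and $\gamma$ lies between two
positive constants. Previous large-data results require $f(\xi)=O(\xi^\alpha)$ with $\alpha<\frac32$.
Under the condition
\[
f(\xi)=o\big(\xi^{3/2}\ln\xi\big)\qquad\mbox{as }\xi\to\infty,
\]
which admits the energy-critical exponent $\alpha=\frac32$ without any smallness, all data of finite energy are shown
to generate a global solution whose velocity and temperature become bounded instantaneously and remain so.
For smooth coefficients and data, the solution is classical. Moreover, an integral condition on $f$ is found which
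ensures integrability of the heat sources up to $t=0$ for all data of finite energy, and a nonexistence theorem
shows that this condition is sharp.
\end{abstract}

\section{Introduction}
When acoustic waves travel through a one-dimensional Kelvin--Voigt material, viscosity turns part of their energy into
heat. The heat acts back on the motion through thermal stress, and by changing the viscosity itself. With $u$ denoting
the displacement and $\Theta$ the temperature, a model for this interplay is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x, & x\in\Om,\ t>0,\\[1mm]
\Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad\Theta_x=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad\Theta(x,0)=\Theta_0(x),\quad & x\in\Om,
\end{array}\right.
\end{equation}
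where throughout $\Om=(0,L)$ with $L>0$, and $a>0$. Its connection to piezoelectric materials is explained in \cite{W1}.

For viscosities independent of the temperature, the large-data theory of such systems goes back to Dafermos and Hsiao
(\cite{D}, \cite{DH}; see also \cite{RZ}). The temperature-dependent case was taken up by Winkler, who assumed that
\begin{equation}\label{g}
\gamma,f\in C^0([0,\infty)),\qquad f(0)=0\qquad\mbox{and}\qquad 0<k_\gamma\le\gamma\le K_\gamma\quad\mbox{on }[0,\infty),
\end{equation}
and that
\begin{equation}\label{sub}
|f(\xi)|\le K_f(\xi+1)^\alpha\quad\mbox{for all }\xi\ge0,\qquad\mbox{with some }\alpha<\tfrac32 .
\end{equation}
Under these hypotheses, \cite[Theorem 1.2]{W1} provides a global weak solution for any
\begin{equation}\label{init}
u_0\in W_0^{1,2}(\Om),\qquad u_{0t}\in L^2(\Om)\qquad\mbox{and}\qquad 0\le\Theta_0\in L^1(\Om),
\end{equation}
but leaves open whether the temperature may blow up. Ma and Guo \cite{MG} obtained an $N$-dimensional analogue for
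$\alpha<\frac{N+2}{2N}$, which is again (\ref{sub}) when $N=1$.
Global classical solutions have been found under (\ref{sub}) if the oscillation of $\gamma$ is small (\cite{W2}),
and, also for certain $a=a(x,t)$, if $\gamma$ is concave, $f'$ is bounded and $\alpha<\frac56$ (\cite{M}).
The restriction $\alpha<\frac32$ likewise appears in the recent theory of Bies and Fuest for the inviscid problem,
when specialized to linear heat conduction (\cite{BF}). If both the viscosity and the stiffness grow suitably with
$\Theta$, on the other hand, then blow-up can occur (\cite{W3}).

The number $\frac32$ is dictated by scaling. If $a=0$, $\gamma$ is constant and $f(\xi)=K_f\xi^{3/2}$, then with
$v=u_t$ the transformation $(v,\Theta)\mapsto(\ell^{1/2}v,\ell\Theta)(\ell x,\ell^2t)$ preserves both the equations
and the energy $\int(\frac12v^2+\Theta)$. At this exponent, interpolation against the energy therefore controls the
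coupling terms only if the energy is small.

\medskip\noindent
{\bf Main results.}\quad
We shall see that large energies can nevertheless be handled at the critical exponent, and slightly beyond it,
for every $\gamma$ as in (\ref{g}). We abbreviate the stress and the heat source by
\begin{equation}\label{sF}
\sigma:=\gamma(\Theta)u_{xt}+au_x-f(\Theta)\qquad\mbox{and}\qquad F:=\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt},
\end{equation}
and use the solution concept of \cite{W1}.

\begin{defi}\label{dw}
Let $u\in C^0([0,\infty);L^1(\Om))\cap L^1_{loc}([0,\infty);W_0^{1,1}(\Om))$ and
$0\le\Theta\in L^1_{loc}([0,\infty);W^{1,1}(\Om))$ satisfy $u(\cdot,0)=u_0$ and
$u_t\in L^2_{loc}(\Om\times[0,\infty))$, and let $\gamma(\Theta)u_{xt}$, $\gamma(\Theta)u_{xt}^2$, $f(\Theta)$ and
$f(\Theta)u_{xt}$ lie in $L^1_{loc}(\bom\times[0,\infty))$. We call $(u,\Theta)$ a {\em global weak solution} of
(\ref{0}) if
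\begin{equation}\label{wu}
\int_0^\infty\!\!\io u_t\vp_t+\io u_{0t}\vp(\cdot,0)=\int_0^\infty\!\!\io\sigma\vp_x
\qquad\mbox{for all }\vp\in C_0^\infty(\Om\times[0,\infty))
\end{equation}
and
\begin{equation}\label{wt}
\int_0^\infty\!\!\io\Theta\vp_t+\io\Theta_0\vp(\cdot,0)=\int_0^\infty\!\!\io(\Theta_x\vp_x-F\vp)
\qquad\mbox{for all }\vp\in C_0^\infty(\bom\times[0,\infty)).
\end{equation}
\end{defi}

Our main result reads as follows.

\begin{theo}\label{T1}
Assume (\ref{g}) and
\begin{equation}\label{f}
\frac{f(\xi)}{\xi^{3/2}\ln\xi}\to0\qquad\mbox{as }\xi\to\infty.
\end{equation}
Then for all data fulfilling (\ref{init}) there exist
\[
u\in C^0([0,\infty);W_0^{1,2}(\Om))\cap C^1([0,\infty);L^2(\Om))
\qquad\mbox{and}\qquad 0\le\Theta\in C^0([0,\infty);L^1(\Om))
\]
with $(u,u_t,\Theta)(\cdot,0)=(u_0,u_{0t},\Theta_0)$ and the following properties.

\smallskip\noindent
{\rm (i)} The functions $u_t$ and $\Theta$ are H\"older continuous in $\bom\times[\tau,\infty)$ for each $\tau>0$,
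their derivatives $u_{xt}$ and $\Theta_x$ belong to $L^2_{loc}(\bom\times(0,\infty))$, and (\ref{wu}) and (\ref{wt})
hold for all test functions vanishing near $t=0$. Moreover,
\begin{equation}\label{en}
\io\Big(\frac12u_t^2+\frac a2u_x^2+\Theta\Big)(\cdot,t)=\io\Big(\frac12u_{0t}^2+\frac a2u_{0x}^2+\Theta_0\Big)
\qquad\mbox{for all }t>0,
\end{equation}
and for each $\beta>\frac12$ there is $C(\beta)>0$ such that
\begin{equation}\label{sup}
\|u_t(\cdot,t)\|_{L^\infty(\Om)}^2+\|\Theta(\cdot,t)\|_{L^\infty(\Om)}\le C(\beta)(1+t^{-\beta})
\qquad\mbox{for all }t>0.
\end{equation}
{\rm (ii)} Suppose in addition that either
\begin{equation}\label{Lp}
\Theta_0+u_{0t}^2\in L^p(\Om)\qquad\mbox{for some }p\in(1,\infty),
\end{equation}
or
\begin{equation}\label{int}
\int_1^\infty\xi^{-4}\max_{[0,\xi]}f^2\,d\xi<\infty .
\end{equation}
Then $(u,\Theta)$ is a global weak solution in the sense of Definition \ref{dw}, with
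$u_t\in L^2_{loc}([0,\infty);W_0^{1,2}(\Om))$ and
$\Theta\in L^q_{loc}(\bom\times[0,\infty))\cap L^r_{loc}([0,\infty);W^{1,r}(\Om))$ for all $q\in[1,3)$ and
$r\in[1,\frac32)$.
\end{theo}

Since (\ref{sub}) implies both (\ref{f}) and (\ref{int}), this contains \cite[Theorem 1.2]{W1}, and adds boundedness,
continuity and conservation of energy to its conclusion. Our estimates also remove the smallness condition on the
oscillation of $\gamma$ from \cite[Theorem 1.1]{W2}, while relaxing (\ref{sub}) to (\ref{f}). To state this, we write
\[
X_T:=\Big(\bigcup_{\vt\in(0,1)}C^{1+\vt,\frac{1+\vt}2}(\bom\times[0,T))\Big)\cap C^{2,1}(\bom\times(0,T)),
\qquad T\in(0,\infty].
\]

\begin{theo}\label{T2}
Let $\gamma,f\in C^2([0,\infty))$ satisfy (\ref{g}) and (\ref{f}), and let
\begin{equation}\label{init2}
\begin{gathered}
u_0\in W^{3,2}(\Om)\cap W_0^{1,2}(\Om),\qquad u_{0t}\in W^{2,2}(\Om)\cap W_0^{1,2}(\Om),\\
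0\le\Theta_0\in W^{2,2}(\Om)\quad\mbox{with }\Theta_{0x}=0\mbox{ on }\partial\Om.
\end{gathered}
\end{equation}
Then (\ref{0}) has a unique global classical solution with $u,u_t,\Theta\in X_\infty$ and $\Theta\ge0$, and both
$u_t$ and $\Theta$ are bounded in $\Om\times(0,\infty)$.
\end{theo}

The additional hypothesis in Theorem \ref{T1} (ii) cannot be omitted. If (\ref{int}) fails, then a merely integrable
initial temperature may force infinite viscous dissipation near $t=0$:

\begin{theo}\label{T3}
Assume (\ref{g}) and $f\ge0$. Suppose that for some $q\in(1,\frac32]$ and $\xi_0\ge1$,
\begin{equation}\label{mono}
\xi^{-q}f(\xi)\mbox{ is nondecreasing}\quad\mbox{and}\quad\xi^{-3/2}f(\xi)\mbox{ is nonincreasing}
\quad\mbox{for }\xi\ge\xi_0,
\end{equation}
and that $\int_1^\infty\xi^{-4}f^2(\xi)d\xi=\infty$. Then there is a nonnegative $\Theta_0\in L^1(\Om)$ such that
(\ref{0}) with $u_0=u_{0t}=0$ has no global weak solution in the sense of Definition \ref{dw}.
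\end{theo}

For nonnegative $f$ obeying (\ref{mono}), condition (\ref{int}) is thus necessary and sufficient for weak solvability
throughout the class (\ref{init}). For instance, Theorems \ref{T1} and \ref{T2} apply whenever
$f(\xi)=\xi^{3/2}\ln^\kappa\xi$ for large $\xi$, with $\kappa<1$. All data (\ref{init}) then admit a global weak
solution if $\kappa<-\frac12$, whereas for $f\ge 0$ this is false if $-\frac12\le\kappa\le0$.
We do not decide whether smooth solutions can blow up when $f$ grows like $\xi^\alpha$ with $\alpha>\frac32$,
nor whether the solutions in Theorem \ref{T1} are unique.

\medskip\noindent
{\bf Main ideas.}\quad
The central task is to prevent concentration of $e:=\Theta+\frac12v^2$, where $v=u_t$.
As a motivation, note that if $\gamma\equiv1$ and $a=0$, then a primitive $W$ of $e$ solves
$W_t=W_{xx}-f(\Theta)v$. For $\alpha=\frac32$ the last term grows at most quadratically in $W_x$, which is the
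classical Bernstein--Nagumo situation. Regularity of a primitive of the conserved density has also been used to treat
critical growth in reaction-diffusion systems with mass control (\cite{FMT}, \cite{STY}, \cite{YKSTZ}).

For nonconstant $\gamma$, the energy flux contains the term $\gamma(\Theta)vv_x$, and this scalar structure is lost.
Our substitute is Lemma \ref{key}, an alternative in the spirit of De Giorgi's reduction of oscillation.
Either two intervals flanking a given point carry a definite amount of heat, which then is missing between them,
or these intervals have been mostly cold during the recent past. In the second case we localize the energy balance by
a cut-off function $\Phi$ built from the solution. After rescaling, it satisfies
\[
\Phi_x=\phi\cdot(1-\Theta)_+^3
\]
with $\phi$ supported in the two intervals. Only the flux through cold material then matters, and this flux is small.
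In Section \ref{s4} we iterate this alternative and combine it with a linear estimate from Section \ref{s3} to
obtain (\ref{sup}). Sections \ref{s5} and \ref{s6} deal with the behavior near $t=0$ and the limit procedure.
Theorem \ref{T3} is proved in Section \ref{s7}. There we show that every weak solution conserves energy locally, and
deduce a lower bound for its dissipation at each small scale.

\section{Preliminaries. Approximation by classical solutions}\label{s2}
Until the end of Section \ref{s6} we assume (\ref{g}), (\ref{init}) and (\ref{f}). We write $\|\cdot\|_q$ for the norm
in $L^q(\Om)$, and $c$ for positive constants which may change from line to line, but never depend on the parameter
$\eps$ introduced below. With
\[
\of(\xi):=1+\max_{[0,\xi]}|f|\qquad\mbox{and}\qquad K(M):=\max_{\xi\in[0,2M]}\frac{\of(\xi)}{(\xi+1)^{3/2}}\ge1,
\]
the hypothesis (\ref{f}) implies that
\begin{equation}\label{K}
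K(M)=o(\ln M)\ \mbox{ as }M\to\infty,\qquad\mbox{and}\qquad
\sup_{\xi\ge0}\frac{\of^2(\xi)}{(\xi+1)^{\nu+1}}<\infty\ \mbox{ for all }\nu>2.
\end{equation}
For $\eps\in(0,1)$ we choose $\gamma_\eps,f_\eps\in C^2([0,\infty))$ satisfying (\ref{g}) and
$|\gamma_\eps-\gamma|+|f_\eps-f|\le\eps$ on $[0,\infty)$, so that $|f_\eps|\le\of$. We also choose data
$(u_{0\eps},v_{0\eps},\Theta_{0\eps})$ as in (\ref{init2}) which converge to $(u_0,u_{0t},\Theta_0)$ in
$W^{1,2}(\Om)\times L^2(\Om)\times L^1(\Om)$ as $\eps\searrow0$, and for which
\[
E_\eps:=\io\Big(\frac12v_{0\eps}^2+\frac a2u_{0\eps x}^2+\Theta_{0\eps}\Big)\le E
\]
with some fixed $E\ge1$. If (\ref{Lp}) holds, we arrange that $\Theta_{0\eps}+v_{0\eps}^2$ is bounded in $L^p(\Om)$.
The following local existence result is \cite[Lemma 2.1]{W2}.

\begin{lem}\label{loc}
For each $\eps\in(0,1)$ there is $\tme\in(0,\infty]$ such that (\ref{0}), with the above coefficients and data, has a
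unique classical solution with $u_\eps,u_{\eps t},\Theta_\eps\in X_{\tme}$ and $\Theta_\eps\ge0$.
If $\tme<\infty$, then $\limsup_{t\nearrow\tme}\|\Theta_\eps(\cdot,t)\|_{W^{1,2}(\Om)}=\infty$.
\end{lem}

Until the end of Section \ref{s5} we omit the index $\eps$ from these solutions. We let $v:=u_t$ and
$e:=\Theta+\frac12v^2$, and understand (\ref{sF}) with $\gamma_\eps$ and $f_\eps$. We extend $u$ and $v$ to odd, and
$\Theta$ to even, $2L$-periodic functions of $x\in\R$. Since $\sigma_x=v_t=0$ and $\Theta_x=0$ on $\partial\Om$,
\begin{equation}\label{sys}
v_t=\sigma_x\qquad\mbox{and}\qquad\Theta_t=\Theta_{xx}+F
\end{equation}
hold classically in $\R\times(0,\tme)$. By Young's inequality,
\begin{equation}\label{Flow}
F\ge-\frac{\of^2(\Theta)}{4k_\gamma}.
\end{equation}
Concentration of energy will be measured by
\[
\omega(r,t):=\sup_{x_0\in\R}\int_{x_0-r}^{x_0+r}e(x,t)\,dx,
\]
and the usual testing procedure gives a first bound for this quantity.

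\begin{lem}\label{energy}
Whenever $0\le s<t<\tme$, we have $\io(e+\frac a2u_x^2)(\cdot,t)=E_\eps$, hence $\omega(L,t)\le2E$, and
\begin{equation}\label{diss}
\int_s^t\!\!\io v_x^2\le\frac{2E}{k_\gamma}+\frac1{k_\gamma^2}\int_s^t\!\!\io f_\eps^2(\Theta).
\end{equation}
\end{lem}
\proof
By (\ref{sys}), $\frac d{dt}\io(\frac12v^2+\frac a2u_x^2)=-\io F=-\frac d{dt}\io\Theta$. This gives the identity, and
(\ref{diss}) follows because $F\ge\frac{k_\gamma}2v_x^2-\frac1{2k_\gamma}f_\eps^2(\Theta)$.
\qed

We shall also need some standard facts about the Neumann heat semigroup $(\cT_t)_{t\ge0}$ on $\Om$.

\begin{lem}\label{heat}
Let $T>0$, $Q:=\Om\times(0,T)$, $Z_0\in L^1(\Om)$, $H\in L^1(Q)$ and
$Z(\cdot,t):=\cT_tZ_0+\int_0^t\cT_{t-s}H(\cdot,s)ds$. Then $Z_x\in L^r(Q)$ for all $r\in[1,\frac32)$, and for each
$q\in[1,3)$ there is $C>0$ such that
\begin{equation}\label{hq}
\int_0^s\!\!\io|Z|^q\le Cs^{\frac{3-q}2}\qquad\mbox{for all }s\in(0,T].
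\end{equation}
Moreover, $k^3|\{|Z|>k\}|\to0$ as $k\to\infty$.
\end{lem}
\proof
For $t\le T$ and $1\le q\le\infty$ we have
$\|\cT_t\psi\|_q+\sqrt t\,\|\partial_x\cT_t\psi\|_q\le ct^{-\frac12+\frac1{2q}}\|\psi\|_1$, so that the first two claims
follow from Minkowski's integral inequality. For measurable $G\subset Q$, we use this estimate with $q=1$ for
$t<|G|^{2/3}$ and with $q=\infty$ otherwise to see that $\iint_G|\cT_t\psi|\le c|G|^{2/3}\|\psi\|_1$.
By superposition, $\iint_G|Z|\le c|G|^{2/3}(\|Z_0\|_1+\|H\|_{L^1(Q)})$, and hence
$k^3|\{|Z|>k\}|\le c(\|Z_0\|_1+\|H\|_{L^1(Q)})^3$. The last claim follows on splitting $Z_0$ and $H$ into bounded parts
and parts with small $L^1$ norm.
\qed

\section{H\"older estimates. An extensibility criterion in $L^\infty$}\label{s3}
This section bounds $e$ pointwise in terms of $\omega$ and the thermal stress. We use that H\"older continuity of $v$
yields a Morrey estimate for $v_x^2$, a device known from the thermistor problem (see e.g.\ \cite{YL}).
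We write $Q_r:=(-r,r)\times(-r^2,0)$, and let $\Gamma$ be the heat kernel on $\R$, extended by zero to $t\le0$.

\begin{lem}\label{lin}
There exist $\vt\in(0,\frac12)$ and $C>0$, depending only on $k_\gamma$ and $K_\gamma$, with the following property.
Let $A,g,H,V,V_x$ and $Z$ be continuous in $\overline{Q_1}$, with $k_\gamma\le A\le K_\gamma$ and
\[
V_t=(AV_x+g)_x\qquad\mbox{and}\qquad Z_t=Z_{xx}+H\qquad\mbox{in }\mathcal D'(Q_1).
\]
If $S>0$ is such that $\sup_t\int_{-1}^1(V^2+g^2+|Z|)\le S$ and $|H|\le(K_\gamma+1)V_x^2+S$, then
\[
\|V\|^2_{C^{\vt,\vt/2}(\overline{Q_{1/4}})}+\|Z\|_{C^{\vt,\vt/2}(\overline{Q_{1/4}})}\le CS.
\]
\end{lem}
\proof
By homogeneity we may take $S=1$. The interior De Giorgi--Nash estimates \cite[Theorems III.8.1 and III.10.1]{LSU}
bound $V$ in $C^{\vt,\vt/2}(\overline{Q_{3/4}})$, for some $\vt\in(0,\frac12)$, in terms of $k_\gamma$, $K_\gamma$,
$\|V\|_{L^2(Q_1)}$ and the norm of $g^2$ in $L^4((-1,0);L^1((-1,1)))$. (These exponents are admissible in one
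dimension, since $\frac14+\frac12<1$.) For $z_0\in\overline{Q_{1/2}}$ and $r\le\frac18$, testing by $V-V(z_0)$ times
a squared cut-off function gives
\[
\iint_{z_0+Q_r}V_x^2\le c\iint_{z_0+Q_{2r}}\Big(\frac{(V-V(z_0))^2}{r^2}+g^2\Big)\le cr^{1+2\vt}+cr^2\le cr^{1+2\vt}.
\]
Let $d(x,t):=|x|+|t|^{1/2}$ and $\widetilde H:=H{\bf1}_{Q_{1/2}}$. By covering, the integral of $|\widetilde H|$ over
any $d$-ball of any radius $r>0$ is at most $cr^{1+2\vt}$. Now $\Gamma(z)\le c/d(z)$, and
$|\Gamma(z+z')-\Gamma(z)|\le c\rho/d^2(z)$ if $\rho:=d(z')\le\frac12d(z)$. Summing over dyadic annuli, we find that
$P:=\Gamma*\widetilde H$ satisfies $|P|\le c$ and
\[
|P(z+z')-P(z)|\le c\sum_{j\ge0}(2^{-j}\rho)^{2\vt}+c\rho\sum_{j\ge0}(2^j\rho)^{2\vt-1}\le c\rho^{2\vt}
\qquad\mbox{for all }z,z'\in\R^2.
\]
Finally, $Z-P$ solves the heat equation in $Q_{1/2}$ and is bounded in $L^1(Q_{1/2})$, hence also in
$C^1(\overline{Q_{1/4}})$.
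\qed

After rescaling, this takes the following form.

\begin{lem}\label{pt}
There is $C_1\ge1$ such that if $\eps\in(0,1)$, $r\in(0,L]$ and $t_0\in[r^2,\tme)$, and if
$\omega(r,t)\le W$ and $\|f_\eps(\Theta(\cdot,t))\|_\infty\le G$ for all $t\in[t_0-r^2,t_0]$, then
\begin{equation}\label{pt1}
\|e(\cdot,t_0)\|_\infty\le C_1\Big(\frac Wr+r^2G^2+r\Big).
\end{equation}
Moreover, the norms of $v$ and $\Theta$ in $C^{\vt,\vt/2}(\bom\times[t_0-\frac{r^2}{16},t_0])$ are bounded in terms of
$r$ and $G$, independently of $\eps$ and $t_0$.
\end{lem}
\proof
Given $x_0\in\R$, we evaluate $V:=v$, $Z:=\Theta$, $A:=\gamma_\eps(\Theta)$, $g:=r(au_x-f_\eps(\Theta))$ and $H:=r^2F$ at
$(x_0+rx,t_0+r^2t)$. Then $|H|\le(K_\gamma+1)V_x^2+r^2G^2$, and by Lemma \ref{energy},
\[
\int_{-1}^1(V^2+|Z|)\le\frac{2W}r\qquad\mbox{and}\qquad\int_{-1}^1g^2\le8aEr+4r^2G^2 .
\]
Both claims thus follow from Lemma \ref{lin}, the second one on taking $W=2E$.
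\qed

In particular, $\gamma_\eps(\Theta)$ is uniformly continuous as long as $\Theta$ is bounded. The $L^4$ argument of
\cite{W2} then works without any restriction on the oscillation of $\gamma_\eps$.

\begin{lem}\label{ext}
If $\tme<\infty$, then $\Theta$ is unbounded in $\Om\times(0,\tme)$.
\end{lem}
\proof
Suppose that $\Theta$ is bounded, and let $\tau:=\frac12\tme$. By Lemma \ref{pt}, $\gamma_\eps(\Theta)$ is uniformly
continuous in $\bom\times[\tau,\tme)$. The function
$w(x,t):=\int_0^xv(x',\tau)dx'+\int_\tau^t\sigma(x,s)ds$ satisfies $w_x=v$, and hence
\[
w_t=\gamma_\eps(\Theta)w_{xx}+au_x-f_\eps(\Theta),\qquad w_x|_{\partial\Om}=0 .
\]
We apply the $W^{2,1}_4$ estimate for parabolic equations with uniformly continuous leading coefficient
(\cite[Section IV.9]{LSU}), and use that $u_{xt}=v_x$. For $y(t):=\int_\tau^t\io v_x^4$ this gives
\[
y(t)\le c_1+c_1\int_\tau^t\!\!\io u_x^4\le c_2+c_2\int_\tau^ty(s)ds\qquad\mbox{for all }t\in(\tau,\tme)
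\]
with some $c_i=c_i(\eps)$. By Gronwall's lemma, $y$ is bounded, so that $F\in L^2(\Om\times(\tau,\tme))$. As
$\frac d{dt}\io\Theta_x^2\le\frac12\io F^2$, this contradicts Lemma \ref{loc}.
\qed

\section{Excluding concentration of energy. Proof of Theorem \ref{T2}}\label{s4}
We now come to the core of the argument. In the next lemma the energy $m$ may be arbitrarily large, and nothing is
assumed about the size of the thermal stress $P$ where the temperature $Z$ exceeds $1$.

\begin{lem}\label{key}
There is $\delta=\delta(k_\gamma,K_\gamma)\in(0,1)$ with the following property. Let $V\in C^1$, $0\le Z\in C^{2,1}$ and
$A,g,P\in C^0$ be functions on $\R\times[-1,0]$ with a common period in $x$, such that $k_\gamma\le A\le K_\gamma$ and
\begin{equation}\label{k1}
V_t=\Sigma_x,\quad\Sigma:=AV_x+g-P,\qquad\mbox{and}\qquad Z_t=Z_{xx}+AV_x^2-PV_x .
\end{equation}
Assume that
\begin{equation}\label{k2}
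|P|\le\delta\ \mbox{ on }\{Z\le1\}\qquad\mbox{and}\qquad\iint_{Q_1}\big(g^2+|gV_x|\big)\le\delta,
\end{equation}
and that for some $m\ge100$, the function $\cE:=Z+\frac12V^2$ satisfies $\int_{-1}^1\cE(\cdot,t)\le m$ for all
$t\in[-1,0]$. Then
\[
\int_{-1/4}^{1/4}\cE(\cdot,0)\le m-\delta .
\]
\end{lem}
\proof
In this proof, $c$ depends only on $k_\gamma$ and $K_\gamma$. Let $J:=\{x\in\R:\frac14\le|x|\le\frac12\}$.
The claim is obvious if $\int_JZ(\cdot,0)\ge\delta$, so we assume that $\int_JZ(\cdot,0)<\delta$.

\smallskip\noindent
{\em Step 1: The set $J$ has been mostly cold.}
Let $\chi(s):=(1-s)_+^3$, $z:=\chi(Z)$ and $y:=1-z$. Then $0\le y\le\min\{1,3Z\}$ and
\begin{equation}\label{k3}
y_t=y_{xx}+D-\rho,
\end{equation}
where
\[
\rho:=|\chi'(Z)|\frac{P^2}{2A}\qquad\mbox{and}\qquad
D:=\chi''(Z)Z_x^2+|\chi'(Z)|\Big(AV_x^2-PV_x+\frac{P^2}{2A}\Big).
\]
The last bracket is at least $\frac{k_\gamma}2V_x^2$. Since $\chi'^2\le\frac32\chi''$ and
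$\chi^2\le\min\{\chi'',|\chi'|\}$ on $[0,\infty)$, and by (\ref{k2}), we have
\begin{equation}\label{k4}
y_x^2+z^2Z_x^2+z^2V_x^2\le cD\qquad\mbox{and}\qquad0\le\rho\le c\delta .
\end{equation}
Let $\psi(x,t):=\int_J\Gamma(x-x',-t)dx'$ for $t<0$. Integrating the Duhamel formula for $y(\cdot,0)$ over $J$ gives
\[
\int_\R(\psi y)(\cdot,t)+\int_t^0\!\!\int_\R\psi D=\int_Jy(\cdot,0)+\int_t^0\!\!\int_\R\psi\rho\le c\delta
\qquad\mbox{for all }t\in[-1,0).
\]
Here $\psi$ is bounded below by a positive number on $J\times[-1,0)$ and on $[-1,1]\times[-1,-\frac12]$. Therefore
\begin{equation}\label{k5}
\sup_{t\in[-1,0]}\int_Jy(\cdot,t)+\int_{-1}^0\!\int_JD\le c\delta,
\end{equation}
and there is $t_1\in[-1,-\frac12]$ such that
\begin{equation}\label{k6}
\int_{-1}^1(y+D)(\cdot,t_1)\le c\delta .
\end{equation}
Since $Y(t):=\max_Jy(\cdot,t)\le4\int_Jy+\int_J|y_x|$, from (\ref{k4}) and (\ref{k5}) we also obtain
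\begin{equation}\label{k7}
\int_{-1}^0Y(t)dt\le c\sqrt\delta .
\end{equation}

\noindent
{\em Step 2: At time $t_1$ the energy is spread out.}
By (\ref{k4}) and (\ref{k6}), $y(\cdot,t_1)\le c\sqrt\delta\le\frac12$ on $[-1,1]$ if $\delta$ is small. On this
interval we thus have $Z(\cdot,t_1)\le1$ and $z(\cdot,t_1)\ge\frac12$, whence $\int_{-1}^1V_x^2(\cdot,t_1)\le c\delta$.
For small $\delta$, the oscillation of $V(\cdot,t_1)$ on $[-1,1]$ is therefore at most $1$.
As $\min_{[-1,1]}|V(\cdot,t_1)|\le\sqrt m$ and $m\ge100$, it follows that
\begin{equation}\label{k8}
\int_{-1/2}^{1/2}\cE(\cdot,t_1)\le1+\frac12(\sqrt m+1)^2\le\frac23m .
\end{equation}

\noindent
{\em Step 3: A cut-off function which varies only in cold material.}
Fix nonnegative $\phi_-\in C_0^\infty((-\frac12,-\frac14))$ and $\phi_+\in C_0^\infty((\frac14,\frac12))$ with integral
$1$, and let
\[
\Phi_-(x,t):=\int_{-\infty}^x\phi_-z(\cdot,t),\qquad\Phi_+(x,t):=\int_x^\infty\phi_+z(\cdot,t)
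\qquad\mbox{and}\qquad\Phi:=\Phi_-\Phi_+ .
\]
By (\ref{k5}), $d_\pm(t):=\int_\R\phi_\pm z(\cdot,t)$ lies in $[1-c\delta,1]$. Hence
\begin{equation}\label{k9}
0\le\Phi\le1,\qquad\Phi=0\ \mbox{ for }|x|\ge\tfrac12\qquad\mbox{and}\qquad\Phi\ge1-c\delta\ \mbox{ for }|x|\le\tfrac14 .
\end{equation}
Moreover $\Phi_x=\phi z$, where $\phi:=d_+\phi_--d_-\phi_+$ is supported in $J$ and satisfies $|\phi|+|\phi_x|\le c$.
Using (\ref{k3}) and integrating by parts twice, we compute
\[
\partial_t\Phi_-=\phi_-z_x+\phi_-'y-\int_{-\infty}^x\phi_-''y-\int_{-\infty}^x\phi_-(D-\rho).
\]
The analogous formula for $\partial_t\Phi_+$ has the leading term $-\phi_+z_x$. Consequently,
\begin{equation}\label{k10}
\Phi_t=\phi z_x+R,\qquad\mbox{where}\quad|R|\le c\Big(Y+\int_JD+\delta\Big)\quad\mbox{and}\quad R=0\mbox{ for }|x|\ge\tfrac12 .
\end{equation}

\noindent
{\em Step 4: Little energy crosses $J$.}
From (\ref{k1}) we get $\cE_t=(Z_x+\Sigma V)_x-gV_x$, so that
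\begin{equation}\label{k11}
\frac d{dt}\int_\R\cE\Phi=-\int_J(Z_x+\Sigma V)\phi z-\int_\R gV_x\Phi+\int_JZ\phi z_x+\frac12\int_JV^2\phi z_x+\int_\R\cE R .
\end{equation}
In the fourth integral on the right we write $z_x=(Y-y)_x$ and integrate by parts. Since $0\le Y-y\le\min\{z,Y\}$ on $J$,
\[
\frac12\int_JV^2\phi z_x=-\int_JVV_x\phi\,(Y-y)-\frac12\int_JV^2\phi_x(Y-y)\le c\int_J|V|\,z|V_x|+cmY .
\]
Furthermore $|Zz_x|\le|y_x|$, $|\Sigma|z\le K_\gamma z|V_x|+|g|+\delta$ and $\|V\|_{L^2(J)}\le\sqrt{2m}\le m$.
By (\ref{k4}), (\ref{k10}) and the Cauchy--Schwarz inequality, (\ref{k11}) therefore implies
\[
\frac d{dt}\int_\R\cE\Phi\le cm\bigg\{\Big(\int_JD\Big)^{1/2}+\Big(\int_Jg^2\Big)^{1/2}+Y+\int_JD+\delta\bigg\}+\int_{-1}^1|gV_x| .
\]
We integrate over $(t_1,0)$ and use (\ref{k2}), (\ref{k5}) and (\ref{k7})--(\ref{k9}) to arrive at
\[
(1-c\delta)\int_{-1/4}^{1/4}\cE(\cdot,0)\le\Big(\frac23+c\sqrt\delta\Big)m .
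\]
For small $\delta$ this gives $\int_{-1/4}^{1/4}\cE(\cdot,0)\le\frac34m\le m-\delta$.
\qed

As long as $e\le2M$, each application of this lemma lowers $\omega$ by a fixed multiple of $1/K(M)$. By (\ref{K}),
$o(\ln M)$ steps thus suffice to reach the range in which (\ref{pt1}) improves the assumed bound.

\begin{lem}\label{iter}
Let $\beta\in(\frac12,1)$. There is $M_0\ge2$ such that if $\eps\in(0,1)$, $M\ge M_0$ and $t_0\in(M^{-1/\beta},\tme)$,
and if $e\le2M$ in $\Om\times[t_0-M^{-1/\beta},t_0]$, then $\|e(\cdot,t_0)\|_\infty\le\frac34M$.
\end{lem}
\proof
With $C_1$ and $\delta$ from Lemmas \ref{pt} and \ref{key}, we fix $\kappa:=(108C_1)^{-1/2}$ and
$\Lambda:=\max\{\frac3\delta,\frac{400C_1}\kappa\}$. Writing $K:=K(M)$, we let
\[
\lambda:=\Lambda K,\qquad r:=\frac\kappa{KM},\qquad N:=\Big\lceil\frac{2E\lambda}\delta\Big\rceil
\qquad\mbox{and}\qquad\ell_j:=4^{N-j}r\quad\mbox{for }0\le j\le N .
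\]
By (\ref{K}), the numbers $K$, $\lambda$ and $N$ are $o(\ln M)$, so that
\begin{equation}\label{i1}
\ell_0\le M^{-1+o(1)}\qquad\mbox{as }M\to\infty .
\end{equation}
Since $\frac1\beta<2$, for large $M_0$ we thus have $\ell_0\le L$, $\lambda\ell_0\le1$ and $2\ell_0^2\le M^{-1/\beta}$.
We claim that
\begin{equation}\label{i2}
\lambda\,\omega(\ell_j,t)\le m_j:=\max\{2E\lambda-j\delta,100\}
\qquad\mbox{for all }t\in[t_0-2\ell_j^2,t_0]\mbox{ and }0\le j\le N .
\end{equation}
For $j=0$ this follows from Lemma \ref{energy}. Suppose that it holds for some $j<N$, and let $\ell:=\ell_j$,
$x_*\in\R$ and $t_*\in[t_0-2\ell_{j+1}^2,t_0]$. Then $[t_*-\ell^2,t_*]\subset[t_0-2\ell^2,t_0]$, and the functions
\[
V:=(\lambda\ell)^{\frac12}v,\quad Z:=\lambda\ell\Theta,\quad A:=\gamma_\eps(\Theta),\quad
g:=\lambda^{\frac12}\ell^{\frac32}au_x,\quad P:=\lambda^{\frac12}\ell^{\frac32}f_\eps(\Theta),
\]
evaluated at $(x_*+\ell x,t_*+\ell^2t)$, satisfy (\ref{k1}) and $\int_{-1}^1\cE\le m_j$ for $t\in[-1,0]$.
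Where $Z\le1$, we have $\Theta+1\le\frac2{\lambda\ell}$ and hence
\[
|P|\le\lambda^{\frac12}\ell^{\frac32}K\Big(\frac2{\lambda\ell}\Big)^{\frac32}\le\frac3\Lambda\le\delta .
\]
Moreover $\io f_\eps^2(\Theta)\le K^2(3M)^2(E+L)$, so that $\int_{t_*-\ell^2}^{t_*}\io v_x^2\le c(1+\ell KM)^2$ by
(\ref{diss}). Thus
\[
\iint_{Q_1}\big(g^2+|gV_x|\big)=\lambda\int_{t_*-\ell^2}^{t_*}\int_{x_*-\ell}^{x_*+\ell}\big(a^2u_x^2+a|u_xv_x|\big)
\le c\lambda\big\{\ell_0^2+\ell_0(1+\ell_0KM)\big\}.
\]
By (\ref{i1}), this is at most $\delta$ if $M_0$ is large, independently of $j$ and $\eps$. Lemma \ref{key} now gives
$\lambda\omega(\ell_{j+1},t_*)\le m_j-\delta\le m_{j+1}$, which proves (\ref{i2}).

As $m_N=100$ and $\ell_N=r$, we may apply (\ref{pt1}) with $W=\frac{100}\lambda$ and $G^2=K^2(3M)^3$ to conclude that
\[
\|e(\cdot,t_0)\|_\infty\le C_1\Big(\frac{100M}{\Lambda\kappa}+27\kappa^2M+r\Big)\le\frac M2+C_1\le\frac34M,
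\]
provided that also $M_0\ge4C_1$.
\qed

Considering a weighted maximum in time, we can turn this into an unconditional estimate.

\begin{lem}\label{glob}
We have $\tme=\infty$ for all $\eps\in(0,1)$. For each $\beta>\frac12$ there is $C(\beta)>0$ such that
\begin{equation}\label{g1}
\|e(\cdot,t)\|_\infty\le C(\beta)(1+t^{-\beta})\qquad\mbox{for all }t>0\mbox{ and }\eps\in(0,1),
\end{equation}
and for each $\tau>0$ the functions $v$ and $\Theta$ are bounded in $C^{\vt,\vt/2}(\bom\times[\tau,\infty))$, uniformly
in $\eps$.
\end{lem}
\proof
We may assume that $\beta<1$. Given $T<\tme$, let $t_0$ maximize $\min\{t,1\}^\beta\|e(\cdot,t)\|_\infty$ over $[0,T]$,
and put $s:=\min\{t_0,1\}$ and $M:=\|e(\cdot,t_0)\|_\infty$. Suppose that $s^\beta M\ge M_0$. Then $M\ge M_0$ and
$M^{-1/\beta}\le\frac s2$. For $t\in[t_0-\frac s2,t_0]$ we have $\min\{t,1\}\ge\frac s2$, and thus
$\|e(\cdot,t)\|_\infty\le2M$. Lemma \ref{iter} then yields the contradiction $M\le\frac34M$.
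Hence $s^\beta M<M_0$, which proves (\ref{g1}) for $t<\tme$. As $\Theta$ is continuous up to $t=0$,
Lemma \ref{ext} shows that $\tme=\infty$. The H\"older bounds follow from (\ref{g1}) and Lemma \ref{pt}.
\qed

\proofof{T2}
Here we may choose $\gamma_\eps=\gamma$, $f_\eps=f$ and $(u_{0\eps},v_{0\eps},\Theta_{0\eps})=(u_0,u_{0t},\Theta_0)$.
The claim then follows from Lemmas \ref{loc} and \ref{glob}.
\qed

\section{Space-time $L^2$ bounds for the thermal stress}\label{s5}
The estimate (\ref{g1}) is too weak near $t=0$ to control the right-hand side of (\ref{diss}). We next show that each of
the hypotheses in Theorem \ref{T1} (ii) implies that
\begin{equation}\label{f2}
\sup_{\eps\in(0,1)}\int_0^T\!\!\io\of^2(\Theta)<\infty\qquad\mbox{for all }T>0 .
\end{equation}
In the first case, the singularity in (\ref{g1}) can be reduced to $t^{-1/(2p)}$.

\begin{lem}\label{caseA}
If (\ref{Lp}) holds, then so does (\ref{f2}).
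\end{lem}
\proof
Let $b:=\frac1{2p}$, fix $\nu\in(2,\frac1b)$, and put $B(T):=\max_{t\in[0,T]}t^b(1+\|e(\cdot,t)\|_\infty)$.
We first find $c_1>0$, independent of $\eps$, such that for $0<T\le\min\{1,L^2\}$,
\begin{equation}\label{a1}
B^\nu(T)\,T^{1-\nu b}\le1\qquad\mbox{implies}\qquad B(T)\le c_1 .
\end{equation}
Assume the first inequality, and write $B=B(T)$. Given $t_0\in(0,T]$ and $x_0\in\R$, let $r:=\sqrt{t_0}$ and
$\phi(x):=1/\cosh\frac{x-x_0}r$, so that $|\phi'|\le\phi/r$ and $|\phi''|\le\phi/r^2$. By (\ref{sys}), Young's inequality,
(\ref{K}) and Lemma \ref{energy}, the function $y(t):=\int_\R(\Theta+v^2+1)\phi$ satisfies
\begin{align*}
y'&=\int_\R\Theta\phi''-\int_\R\gamma_\eps(\Theta)v_x^2\phi+\int_\R(f_\eps(\Theta)-2au_x)v_x\phi-2\int_\R\sigma v\phi'\\
&\le\frac c{r^2}y+c\int_\R\big(f_\eps^2(\Theta)+u_x^2\big)\phi\ \le\ c\Big(\frac1{r^2}+B^\nu t^{-\nu b}\Big)y+c
\qquad\mbox{on }(0,t_0).
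\end{align*}
H\"older's inequality on intervals of length $r$ gives $y(0)\le cr^{1-2b}$. Hence $y\le cr^{1-2b}$ on $[0,t_0]$ by
Gronwall's lemma, and so $\omega(r,t)\le cr^{1-2b}$ for $t\le t_0$. For $\eta\in(0,\frac12)$ we now use (\ref{pt1})
with radius $\eta r$ and $G^2=c(Bt_0^{-b})^{\nu+1}$, and obtain
\[
t_0^b\big(1+\|e(\cdot,t_0)\|_\infty\big)\le\frac c\eta+c\eta^2B^{\nu+1}t_0^{1-\nu b}\le\frac c\eta+c\eta^2B
\]
with $c$ independent of $\eta$. Maximizing over $t_0$ and fixing $\eta$ small proves (\ref{a1}).

Now fix $T_0\in(0,\min\{1,L^2\}]$ with $c_1^\nu T_0^{1-\nu b}<1$. The continuous function
$T\mapsto B^\nu(T)T^{1-\nu b}$ vanishes at $0$, and by (\ref{a1}) it cannot take the value $1$ in $(0,T_0]$.
Therefore $B(T_0)\le c_1$, and $\io\of^2(\Theta)\le ct^{-\nu b}$ on $(0,T_0]$ by (\ref{K}) and Lemma \ref{energy}.
As $\nu b<1$, and as (\ref{g1}) covers $t\ge T_0$, this gives (\ref{f2}).
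\qed

In the second case we use truncations in the manner of Boccardo and Gallou\"et \cite{BG}, followed by a recursion over
dyadic temperature levels.

\begin{lem}\label{caseB}
If (\ref{int}) holds, then so does (\ref{f2}).
\end{lem}
\proof
Let $k_j:=2^j(1+\frac EL)$ and $H_j:=1+\int_0^T\int_{\{\Theta<k_j\}}\of^2(\Theta)$ for $j\ge0$, all level sets being
taken within $\Om$. Fix $j$, write $k:=k_j$, and define $\psi$ by $\psi(0)=0$ and
$\psi'(\xi)=\min\{1,(2-\frac\xi k)_+\}$. Testing the heat equation by $\psi'(\Theta)$ and using (\ref{Flow}), we get
\begin{equation}\label{b1}
\frac1k\int_0^T\!\!\int_{\{k<\Theta<2k\}}\Theta_x^2\le\io\psi(\Theta(\cdot,T))+\frac{H_{j+1}}{4k_\gamma}\le cH_{j+1}.
\end{equation}
Since $\min\Theta(\cdot,t)\le\frac EL<k$, at each time for which $\max\Theta(\cdot,t)\ge2k$ we have
\[
k^2\le\bigg(\int_{\{k<\Theta<2k\}}|\Theta_x|\bigg)^2\le\frac Ek\int_{\{k<\Theta<2k\}}\Theta_x^2 .
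\]
By (\ref{b1}), such times in $(0,T)$ form a set of measure at most $ck^{-2}H_{j+1}$. As
$|\{\Theta(\cdot,t)\ge2k\}|\le\frac E{2k}$, the set $\{\Theta\ge k_{j+1}\}\subset\Om\times(0,T)$ has measure at most
$ck_j^{-3}H_{j+1}$. Therefore
\[
H_{j+2}\le\big(1+ck_j^{-3}\of^2(k_{j+2})\big)H_{j+1}\qquad\mbox{for all }j\ge0 .
\]
By (\ref{int}) and the monotonicity of $\of$, the series $\sum_jk_j^{-3}\of^2(k_{j+2})$ converges. Since
$H_1\le1+TL\of^2(k_1)$, the numbers $H_j$ are bounded independently of $j$ and $\eps$.
\qed

\section{Passing to the limit. Proof of Theorem \ref{T1}}\label{s6}
We now restore the index $\eps$. The following estimates require neither (\ref{Lp}) nor (\ref{int}), and will ensure that
the initial data are not lost in the limit.

\begin{lem}\label{layer}
There is $C>0$ such that for all $\eps\in(0,1)$, $t\in(0,1]$ and $k>0$,
\begin{equation}\label{l1}
\int_0^t\big(\|v_{\eps x}\|_2+\|\sigma_\eps\|_2\big)\le Ct^{1/4}
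\end{equation}
and
\begin{equation}\label{l2}
\Theta_\eps(\cdot,t)\ge\cT_t\min\{\Theta_{0\eps},k\}-\frac{\of^2(k)}{4k_\gamma}\,t .
\end{equation}
Moreover, $(v_{\eps x})$ and $(\Theta_{\eps x})$ are bounded in $L^2(\Om\times(\tau,T))$ whenever $0<\tau<T$.
\end{lem}
\proof
Taking $\nu=\frac52$ in (\ref{K}) and $\beta=\frac35$ in (\ref{g1}), we find that
$\io f_\eps^2(\Theta_\eps)\le ct^{-3/2}$ for $t\le1$. By (\ref{diss}), $\int_{s/2}^s\io v_{\eps x}^2\le cs^{-1/2}$, and
hence $\int_{s/2}^s(\|v_{\eps x}\|_2+\|\sigma_\eps\|_2)\le cs^{1/4}$ for $s\le1$. Summing over $s=2^{-j}t$ gives
(\ref{l1}).

The right-hand side $\underline\Theta$ of (\ref{l2}) does not exceed $k$. Thus (\ref{Flow}) shows that
$(\partial_t-\partial_{xx})(\underline\Theta-\Theta_\eps)\le0$ wherever $\Theta_\eps<\underline\Theta$, and testing by
$(\underline\Theta-\Theta_\eps)_+$ proves (\ref{l2}). Finally, the bound for $v_{\eps x}$ follows from (\ref{diss}) and
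(\ref{g1}), and that for $\Theta_{\eps x}$ then follows on testing the heat equation by $\Theta_\eps$.
\qed

Because the temperatures converge locally uniformly, strong convergence of $v_{\eps x}$ can be obtained by directly
comparing two approximate solutions.

\begin{lem}\label{conv}
There are $\eps_j\searrow0$ and functions $v$ and $\Theta\ge0$ such that with $u(\cdot,t):=u_0+\int_0^tv(\cdot,s)ds$, as
$\eps=\eps_j\searrow0$ we have
\begin{align*}
&v_\eps\to v\quad\mbox{and}\quad\Theta_\eps\to\Theta&&\mbox{in }C^0_{loc}(\bom\times(0,\infty)),\\
&v_{\eps x}\to v_x\quad\mbox{and}\quad\Theta_{\eps x}\rightharpoonup\Theta_x&&\mbox{in }L^2_{loc}(\bom\times(0,\infty)),\\
&u_\eps\to u&&\mbox{in }C^0_{loc}([0,\infty);W_0^{1,2}(\Om)).
\end{align*}
\end{lem}
\proof
Lemmas \ref{glob} and \ref{layer} and the Arzel\`a--Ascoli theorem give the first line, and weak convergence of both
gradients. For two members $\eps,\eps'$ of the sequence, $U:=u_\eps-u_{\eps'}$ and $V:=U_t$ satisfy
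\[
\frac d{dt}\io(V^2+aU_x^2)+k_\gamma\io V_x^2\le\frac1{k_\gamma}\io
\Big|\big(\gamma_\eps(\Theta_\eps)-\gamma_{\eps'}(\Theta_{\eps'})\big)v_{\eps'x}-f_\eps(\Theta_\eps)+f_{\eps'}(\Theta_{\eps'})\Big|^2 .
\]
Let $0<s<\tau<1<T$. As $\eps,\eps'\to0$, the right-hand side tends to zero in $L^1((s,T))$, and
$\|V(\cdot,s)\|_2\to0$, while $\limsup\|U_x(\cdot,s)\|_2\le cs^{1/4}$ by (\ref{l1}). Hence
$\limsup\int_\tau^T\io V_x^2\le c\sqrt s$. Letting $s\searrow0$ shows that $v_{\eps x}$ converges strongly in
$L^2(\Om\times(\tau,T))$. By (\ref{l1}), $v_\eps\to v$ in $L^1((0,T);W_0^{1,2}(\Om))$ as well, which gives the last line.
\qed

\proofof{T1}
(i) We take $u$, $v$ and $\Theta$ from Lemma \ref{conv}. The convergences there yield (\ref{wu}) and (\ref{wt}) for test
functions vanishing near $t=0$. Together with Lemmas \ref{energy} and \ref{glob}, they also yield (\ref{en}),
(\ref{sup}) and the claimed regularity for $t>0$.

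It remains to consider the limit $t\searrow0$. By (\ref{l1}), $\|v(\cdot,t)-u_{0t}\|_{W^{-1,2}(\Om)}\le ct^{1/4}$, so that
$v(\cdot,t)\rightharpoonup u_{0t}$ in $L^2(\Om)$. Letting $\eps_j\searrow0$, then $t\searrow0$ and then $k\to\infty$ in
(\ref{l2}), we see that $\|(\Theta_0-\Theta(\cdot,t))_+\|_1\to0$. In particular,
\[
\liminf_{t\searrow0}\io v^2(\cdot,t)\ge\io u_{0t}^2\qquad\mbox{and}\qquad\liminf_{t\searrow0}\io\Theta(\cdot,t)\ge\io\Theta_0 .
\]
Since $u(\cdot,t)\to u_0$ in $W^{1,2}(\Om)$, the identity (\ref{en}) forces $\io v^2(\cdot,t)\to\io u_{0t}^2$ and
$\io\Theta(\cdot,t)\to\io\Theta_0$. Consequently $v(\cdot,t)\to u_{0t}$ in $L^2(\Om)$ and $\Theta(\cdot,t)\to\Theta_0$ in
$L^1(\Om)$.

(ii) By Lemmas \ref{caseA} and \ref{caseB}, (\ref{diss}) and Fatou's lemma, $f(\Theta)$ and $v_x$ belong to
$L^2(\Om\times(0,T))$, and hence $F\in L^1(\Om\times(0,T))$, for all $T>0$. Testing (\ref{wt}) by
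$\zeta(t)\cos\frac{n\pi x}L$ with $\zeta\in C_0^\infty((0,\infty))$ and integers $n\ge0$, and using continuity at $t=0$,
we find that
\begin{equation}\label{duh}
\Theta(\cdot,t)=\cT_t\Theta_0+\int_0^t\cT_{t-s}F(\cdot,s)ds .
\end{equation}
Lemma \ref{heat} thus gives the asserted integrability of $\Theta$ and $\Theta_x$. All integrands in (\ref{wu}) and
(\ref{wt}) are now integrable up to $t=0$. Cutting off a general test function near $t=0$, and using the continuity of
$v$ and $\Theta$ there, we obtain both identities in full.
\qed

\section{Nonexistence for concentrated temperatures. Proof of Theorem \ref{T3}}\label{s7}
In this section $\gamma$ and $f$ are as in Theorem \ref{T3}, so that $f(\xi_0)>0$ and $f(\xi)\le c(\xi+1)^{3/2}$.
We let $(u,\Theta)$ be any global weak solution with $u_0=u_{0t}=0$ and $0\le\Theta_0\in L^1(\Om)$, and allow constants
to depend on it.

Write $Q:=\Om\times(0,2)$ and $v:=u_t$. Definition \ref{dw} and (\ref{g}) give $v_x\in L^2(Q)$ and
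$u(\cdot,t)=\int_0^tv(\cdot,s)ds$, whence $v\in L^2((0,2);W_0^{1,2}(\Om))$. They also give $F\in L^1(Q)$, and testing
(\ref{wt}) by cosines shows that (\ref{duh}) holds for a.e.\ $t$. Thus Lemma \ref{heat} applies to $\Theta$.

Since $\sigma$ is not known to lie in $L^2(Q)$, we cannot simply test (\ref{wu}) by $v$. A splitting of Marcinkiewicz type
shows that energy is locally conserved nonetheless.

\begin{lem}\label{locen}
We have $v\in L^\infty((0,2);L^2(\Om))$, and for all $\vp\in C_0^\infty(\bom\times[0,2))$,
\begin{equation}\label{le}
\io\Theta_0\vp(\cdot,0)=-\iint_Q\Big(\Theta+\frac12v^2+\frac a2u_x^2\Big)\vp_t+\iint_Q(\Theta_x+\sigma v)\vp_x .
\end{equation}
\end{lem}
\proof
For $r\in\{\frac43,2,4\}$ and $g\in L^r(Q)$, let $\cS g\in L^r((0,2);W_0^{1,r}(\Om))$ be the weak solution of
$V_t=V_{xx}+g_x$ with $V(\cdot,0)=0$. It is unique, as can be seen by expansion in sines. It is the $x$-derivative of the
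solution to the Neumann problem for $W_t=W_{xx}+g$ with $W(\cdot,0)=0$, so that maximal regularity
(\cite[Section IV.9]{LSU}) gives
\begin{equation}\label{mr}
\|(\cS g)_x\|_{L^r(Q)}\le c\|g\|_{L^r(Q)} .
\end{equation}
Let $h:=\sigma-v_x$. Then $hv_x\in L^1(Q)$ by Definition \ref{dw}. As $h+f(\Theta)\in L^2(Q)$, Lemma \ref{heat} shows that
$s^2|\{|h|>s\}|\to0$ as $s\to\infty$. By the layer cake formula, $h_k:=h{\bf1}_{\{|h|\le k\}}$ and $h^k:=h-h_k$ therefore
satisfy $\|h_k\|_{L^4(Q)}=o(k^{1/2})$ and $\|h^k\|_{L^{4/3}(Q)}=o(k^{-1/2})$, so that
\[
\eta_k:=\|h_k\|_{L^4(Q)}\|h^k\|_{L^{4/3}(Q)}\to0\qquad\mbox{as }k\to\infty .
\]
By (\ref{wu}), $v=\cS h$, and so $V_k:=\cS h_k\to v$ in $L^{4/3}(Q)$. For $k<l$, the difference
$V:=V_l-V_k=v-\cS h_k-\cS h^l$ has the bounded source $h_l-h_k$, with $|h_l-h_k|\le\min\{|h^k|,|h_l|\}$.
The standard energy identity for $V$ and (\ref{mr}) thus give
\[
\sup_{t\in(0,2)}\io V^2+\iint_QV_x^2\le3\iint_Q|h_l-h_k||V_x|\le3\iint_{\{|h|>k\}}|hv_x|+c\eta_k+c\eta_l .
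\]
Hence $V_k\to v$ in $L^\infty((0,2);L^2(\Om))\cap L^2((0,2);W_0^{1,2}(\Om))$, and therefore in $L^4(Q)$. It follows that
$h_kV_k\to hv$ and $h_kV_{kx}=h_kv_x-h_k(\cS h^k)_x\to hv_x$ in $L^1(Q)$. We may thus test the equation for $V_k$ by
$V_k\vp$ and let $k\to\infty$, to obtain
\[
\frac12\iint_Qv^2\vp_t=\iint_Q\sigma(v_x\vp+v\vp_x).
\]
Adding (\ref{wt}) and the identity $\frac a2\iint_Qu_x^2\vp_t=-a\iint_Qu_xv_x\vp$ proves (\ref{le}).
\qed

Heat which initially is concentrated near $x=0$ therefore cannot disappear without motion, while the stress it generates
must itself cause motion. We quantify this in terms of
\[
b(\ell):=\frac1\ell\int_0^{2\ell^2}\|v_x(\cdot,t)\|_2\,dt\qquad\mbox{and}\qquad w(\ell):=\ell^{3/2}f\Big(\frac1\ell\Big),
\qquad\ell\in(0,1].
\]
Both functions are bounded, and $w$ is positive on $(0,\frac1{\xi_0}]$.

\begin{lem}\label{scale}
There is $C_2\ge1$ such that for all sufficiently small $\ell>0$,
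\[
\int_0^{\ell/2}\Theta_0\le C_2\Big(\eta+\frac{b(\ell)}{\eta^3w(\ell)}\Big)\qquad\mbox{for all }\eta\in[\sqrt\ell,1].
\]
\end{lem}
\proof
Write $b=b(\ell)$, $w=w(\ell)$ and $S:=(0,\ell)\times(0,\ell^2)$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with
$\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. We shall use that
\begin{equation}\label{s1}
|v(x,t)|\le\sqrt x\,\|v_x(\cdot,t)\|_2\qquad\mbox{and}\qquad\|u_x(\cdot,t)\|_2\le\ell b\qquad\mbox{for a.e. }t\le2\ell^2 .
\end{equation}
As $v\in L^\infty((0,2);L^2(\Om))$, this gives $\iint_S|v|^3\le c\ell^{3/2}b$, hence $\iint_Sv^2\le c\ell^2b^{2/3}$, and
also $\iint_Su_x^2\le\ell^4b^2$. H\"older's inequality and (\ref{hq}), with exponent $\frac94$, show that
$\|\sigma\|_{L^{3/2}(S)}\le c\ell^{1/2}$. We insert $\vp:=\zeta(\frac{2x}\ell)\zeta(\frac{2t}{\ell^2})$ into (\ref{le})
and integrate the term $\Theta_x\vp_x$ by parts. Since $b$ is bounded, we obtain
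\begin{equation}\label{sa}
\int_0^{\ell/2}\Theta_0\le\frac c{\ell^2}\iint_S\Theta+cb^{1/3}.
\end{equation}
For small $\ell$ we have $\frac\eta\ell\ge\xi_0$. By (\ref{mono}), all $\xi\ge\frac\eta\ell$ then satisfy
$f(\xi)\ge\frac{\ell\xi}\eta f(\frac\eta\ell)\ge\ell\xi\sqrt\eta\,f(\frac1\ell)$. As $f\ge0$, it follows that
\begin{equation}\label{sb}
\frac1{\ell^2}\iint_S\Theta\le\eta+\frac1{\sqrt\eta\,\ell^{3/2}w}\iint_Sf(\Theta).
\end{equation}
Again by (\ref{mono}), $f(\xi)\le c+f(\frac1\ell)\{(\ell\xi)^q+(\ell\xi)^{3/2}\}$ for all $\xi\ge0$, and
$\ell f(\frac1\ell)\ge f(\xi_0)/\xi_0$. Thus (\ref{hq}) implies that
\begin{equation}\label{sc}
\int_0^{2\ell^2}\!\!\io f(\Theta)\le c\ell^2+c\ell^3f\Big(\frac1\ell\Big)\le c\ell^{3/2}w .
\end{equation}
Now let $R:=\eta^{-3/2}\ge1$, so that $(R+1)\ell\le2\ell^{1/4}<L$ for small $\ell$. Let $\psi$ be the continuous function
with $\psi(0)=0$ which has slope $1$ on $(0,\ell)$, has slope $-\frac1R$ on $(\ell,(R+1)\ell)$, and vanishes afterwards.
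By approximation, $\vp:=\psi(x)\zeta(t/\ell^2)$ is admissible in (\ref{wu}). Using $f\ge0$, and then (\ref{sc}) and
(\ref{s1}), we find that
\[
\iint_Sf(\Theta)\le\frac1R\int_0^{2\ell^2}\!\!\io f(\Theta)
+c\int_0^{2\ell^2}\!\!\int_0^{(R+1)\ell}\Big(|v_x|+|u_x|+\frac{|v|}\ell\Big)
\le\frac{c\ell^{3/2}w}R+c(R\ell)^{3/2}b .
\]
Together with (\ref{sa}) and (\ref{sb}), this gives
$\int_0^{\ell/2}\Theta_0\le c\big(\eta+\eta^{-11/4}\frac bw+b^{1/3}\big)$.
The claim follows because $b^{1/3}\le\eta+\eta^{-2}b$ and $w$ is bounded.
\qed

It remains to choose $\Theta_0$ so that the resulting lower bounds for $b$ are incompatible with $v_x\in L^2(Q)$.

\medskip
\proofof{T3}
With $\ell_0:=\min\{L,\frac1{\xi_0}\}$, let
\[
I(\ell):=\int_\ell^{\ell_0}\frac{w^2(s)}s\,ds=\int_{1/\ell_0}^{1/\ell}\frac{f^2(\xi)}{\xi^4}\,d\xi
\qquad\mbox{and}\qquad\mu(\ell):=\big(1+I(\ell)\big)^{-1/8},\qquad\ell\in(0,\ell_0].
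\]
Then $\mu$ is increasing and continuously differentiable, with $\mu(\ell)\to0$ as $\ell\searrow0$. We define
$\Theta_0(x):=2\mu'(2x)$ for $0<x<\frac{\ell_0}2$, and $\Theta_0:=0$ elsewhere. Thus $0\le\Theta_0\in L^1(\Om)$ and
$\int_0^{\ell/2}\Theta_0=\mu(\ell)$.

Suppose that a global weak solution exists. Since $w$ is bounded, $I(\ell)\le c\ln\frac{\ell_0}\ell$, so that
$\eta:=\frac{\mu(\ell)}{2C_2}$ lies in $[\sqrt\ell,1]$ for small $\ell$. Lemma \ref{scale} therefore gives
$b\ge c\mu^4w$ on some interval $(0,\ell_1)$, and hence
\[
\int_0^1\frac{b^2(\ell)}\ell\,d\ell\ge c\int_0^{\ell_1}\frac{-I'(\ell)}{1+I(\ell)}\,d\ell=\infty .
\]
On the other hand, the substitution $s=2\ell^2$ and Hardy's inequality show that
\[
\int_0^1\frac{b^2(\ell)}\ell\,d\ell=\int_0^2\bigg(\frac1s\int_0^s\|v_x(\cdot,t)\|_2\,dt\bigg)^2ds\le4\iint_Qv_x^2<\infty,
\]
which is a contradiction.
\qed

\end{document}
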